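\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{defa}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Y}{\mathcal Y}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\gr}[1]{\lfloor #1 \rfloor}

\title{A Short Construction of Fast Fourier Transforms\\ for the Rook Monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Malandro and Rockmore on the complexity of the Fourier transform on the rook monoid $R_n$, obtaining $O(|R_n|\log^2|R_n|)$ operations from either natural basis. Earlier proofs quote Maslen's bound for the symmetric group. We derive that bound, with the same constant, from one application of Schur's Lemma and a count of the corners of one partition.
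\end{abstract}

\section{Introduction}

A partial permutation of $\{1,\ldots,n\}$ is a bijection $s$ from one subset, $\dom(s)$, onto another, $\ran(s)$. Under composition these maps form the {\em rook monoid} $R_n$, the product $su$ being defined at $j$ when $u(j)$ and $s(u(j))$ both are. For instance,
\[
s=\begin{pmatrix}1&2&3&4\\3&-&-&2\end{pmatrix}\in R_4
\]
maps $\{1,4\}$ onto $\{2,3\}$ and reverses the order. In general an element is specified by two $k$-subsets and a permutation of $k$ letters, so
\begin{equation}
\label{size}
|R_n|=\sum_{k=0}^n\binom nk^2k!\;\geq\;2^n.
\end{equation}

Malandro and Rockmore \cite{MR} constructed fast Fourier transforms (FFTs) for $R_n$. Their main result has one part for each of the two natural bases of $\C R_n$: the transform takes $O(|R_n|\log^2|R_n|)$ operations from the groupoid basis and $O(|R_n|^{1+\epsilon})$ from the semigroup basis. In this paper we prove the bound $O(|R_n|\log^2|R_n|)$ for both. We assume only the basic representation theory of finite groups and the branching theorem for the symmetric group $S_n$.

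The known proof has three ingredients. The first is the decomposition of $\C R_n$ into matrix algebras over the $\C S_k$, which goes back to Munn and was made explicit by Solomon \cite{Solomon} and Steinberg \cite{Steinberg}. The second is the change between the two bases. Malandro \cite{Malandro} and then Bj\"orklund et al.\ \cite{Lattices} made this step faster, the latter reaching $O(|R_n|\log^2|R_n|)$. It can also be done by Yates's method \cite{Yates}, as adapted to set families and posets in \cite{Trimmed,KKW}. We prove these two steps in a few lines each, and claim no novelty for them.

The difficulty lies in the third ingredient, an FFT on $S_n$. Clausen's algorithm \cite{Clausen} is simple, but its bound $O(n^3n!)$ is too weak, because $\log|R_n|$ has order $n\log n$. One therefore quotes Maslen's bound $\frac34n(n-1)n!$ \cite{Maslen}. Maslen expands the transform into sums of products of scalars indexed by paths in Young's lattice, reorders the sums, and enumerates the configurations of paths that occur. Maslen, Rockmore, and Wolff \cite{MRW} develop this method by means of quivers and differential posets.

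We replace that analysis with one identity between vectors (Lemma \ref{recursion}) and one inequality (Lemma \ref{count}). The coset representatives are Clausen's, and the algorithm may be regarded as a recursive arrangement of Maslen's. The idea of a second recursion, on induced representations, appears in the work of Kawano and Sekigawa on the quantum Fourier transform \cite{KS1,KS2}. Bruinsma, Grinko, and Ozols \cite{BGO} derive that recursion from Mackey theory (see also \cite{Toolbox}). Our contribution is the direct derivation and operation count, which need no paths, no Mackey decomposition, and no formulas for matrix entries.

Section \ref{Prelim} fixes notation and states the main results. Section \ref{Decomp} decomposes $\C R_n$, Section \ref{SnFFT} gives the FFT on $S_n$, and Section \ref{RnFFT} completes the proof. Section \ref{Faster}, on which nothing else depends, shows that the same recursion lowers the factor $n^2$ to $n^{3/2}\log^2n$.

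\section{Preliminaries}
\label{Prelim}

\subsection{Bases and complexity}

For $s,u\in R_n$, write $u\leq s$ if $u$ is a restriction of $s$.

\begin{defa}[natural bases]
The {\em semigroup basis} of $\C R_n$ is $\{s\}_{s\in R_n}$. The {\em groupoid basis} $\{\gr s\}_{s\in R_n}$ is determined by the unitriangular system
\begin{equation}
\label{groupoid}
s=\sum_{u\leq s}\gr u .
\end{equation}
\end{defa}

\begin{defa}[Fourier transform]
Fix a complete set $\Y$ of inequivalent irreducible matrix representations of $\C R_n$ or of $\C S_n$. The {\em Fourier transform} of an element $f$ of that algebra is the list of matrices $\rho(f)$, $\rho\in\Y$.
\end{defa}

\begin{defa}[complexity]
An {\em operation} forms $x+ay$ from complex numbers $x,y$ and a precomputed constant $a$. Copying and rearranging data are free. We write $\mathcal C^s(R_n)$ and $\mathcal C^{\gr s}(R_n)$ for the least number of operations, over all choices of $\Y$, that compute the Fourier transform of an arbitrary $f\in\C R_n$ from its coefficients in the semigroup basis and in the groupoid basis, respectively.
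\end{defa}

Outside Section \ref{Faster}, the only constants we use are $1$ and entries of the representation matrices, which \cite{MR} also takes to be stored in advance. Here are the results to be proved.

\begin{thm}
\label{main1}
$\mathcal C^{\gr s}(R_n)\leq\frac34n(n-1)|R_n|=O(|R_n|\log^2|R_n|)$.
\end{thm}

\begin{thm}
\label{main2}
$\mathcal C^{s}(R_n)\leq\left(n+\frac34n(n-1)\right)|R_n|=O(|R_n|\log^2|R_n|)$. In particular, $\mathcal C^{s}(R_n)=O(|R_n|^{1+\epsilon})$ for every $\epsilon>0$.
\end{thm}

The first bound is exactly that of \cite{MR}. The second has $n$ where \cite{MR} has $2^n$.

\subsection{Adapted representations and Schur's Lemma}
\label{Adapted}

We regard $S_{n-1}$ as the stabilizer of $n$ in $S_n$, and $S_0$ as the trivial group. The irreducible representations $\rho^\lambda$ of $S_n$ are indexed by the partitions $\lambda\vdash n$. Let $\rho^\lambda$ act on $V^\lambda$, of dimension $d_\lambda$. Then $\bigoplus_\lambda\rho^\lambda$ is an isomorphism from $\C S_n$ onto $\bigoplus_\lambda M_{d_\lambda}(\C)$, and $\sum_\lambda d_\lambda^2=n!$. Write $\mu\nearrow\lambda$ if the diagram of $\mu$ is that of $\lambda$ with one corner box deleted.

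\begin{thm}[Branching theorem; see {\cite[Theorem 2.8.3]{Sagan}}]
Let $\lambda\vdash n$ and $\mu\vdash n-1$. The restriction of $V^\lambda$ to $S_{n-1}$ is isomorphic to $\bigoplus_{\alpha\nearrow\lambda}V^\alpha$, and the module induced from $V^\mu$ to $S_n$ is isomorphic to $\bigoplus_{\kappa:\,\mu\nearrow\kappa}V^\kappa$. Hence
\begin{equation}
\label{dims}
\sum_{\alpha\nearrow\lambda}d_\alpha=d_\lambda,\qquad
\sum_{\kappa:\,\mu\nearrow\kappa}d_\kappa=n\,d_\mu .
\end{equation}
\end{thm}

Choosing bases by induction on $n$, we may assume that the $\rho^\lambda$ are {\em adapted}, meaning that
\[
\rho^\lambda(x)=\bigoplus_{\alpha\nearrow\lambda}\rho^\alpha(x)\qquad(x\in S_{n-1})
\]
as matrices. Any such choice will do, including Young's seminormal and orthogonal forms, which are the ones used in \cite{MR}. A column vector $w\in V^\lambda$ now consists of blocks $[w]_\alpha\in V^\alpha$, one for each $\alpha\nearrow\lambda$. Padding with zeros gives an inclusion $V^\alpha\subseteq V^\lambda$.

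Schur's Lemma states that a homomorphism between inequivalent irreducible modules is zero, and that an endomorphism of an irreducible module is a scalar. Applied block by block, it takes the following form.

\begin{lem}[Schur's Lemma]
\label{Schur}
Let $\nu\vdash k$ and $\alpha\vdash k+1$. An $S_k$-linear map $V^\nu\to V^\alpha$ is a scalar multiple of the inclusion if $\nu\nearrow\alpha$, and is zero otherwise.
\end{lem}

\section{Decomposition of $\C R_n$}
\label{Decomp}

For a $k$-subset $A$ of $\{1,\ldots,n\}$, let $p_A:\{1,\ldots,k\}\to A$ be the increasing bijection. For $s\in R_n$ with $|\dom(s)|=k$, put $\pi(s)=p_{\ran(s)}^{-1}\,s\,p_{\dom(s)}\in S_k$. We label the rows and columns of $M_{\binom nk}(\C S_k)$ by $k$-subsets and write $E_{A,B}$ for the matrix units.

\begin{thm}[\cite{Solomon,Steinberg}]
The linear map $\phi(\gr s)=\pi(s)E_{\ran(s),\dom(s)}$ is an algebra isomorphism from $\C R_n$ onto $\bigoplus_{k=0}^nM_{\binom nk}(\C S_k)$.
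\end{thm}

\begin{proof}
It takes a basis bijectively to a basis. By (\ref{groupoid}),
\[
\phi(s)=\sum_{A\subseteq\dom(s)}\pi(s|_A)\,E_{s(A),A}.
\]
In $\phi(s)\phi(u)$, the product of the terms indexed by $A\subseteq\dom(s)$ and $B\subseteq\dom(u)$ vanishes unless $A=u(B)$. This leaves one term for each $B\subseteq\dom(su)$, namely
\[
\pi(s|_{u(B)})\,\pi(u|_B)\,E_{su(B),B}=\pi\big((su)|_B\big)\,E_{su(B),B}.
\]
These terms add up to $\phi(su)$.
\end{proof}

For $\lambda\vdash k\leq n$, let $\bar\rho^\lambda(f)$ be the result of applying $\rho^\lambda$ to every entry of the $k$th component of $\phi(f)$. Together the $\bar\rho^\lambda$ map $\C R_n$ isomorphically onto a direct sum of full matrix algebras over $\C$. They therefore form a complete set of inequivalent irreducible representations, and this is our $\Y$. If $f=\sum_sg(s)\gr s$, then the $(A,B)$ block of $\bar\rho^\lambda(f)$ is
\begin{equation}
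\label{block}
\sum_{x\in S_k}g(p_A\,x\,p_B^{-1})\,\rho^\lambda(x).
\end{equation}

\section{An FFT on the symmetric group}
\label{SnFFT}

\subsection{A recursion for one column}

Put $t_j=(j-1,j)$ and $T_{i,n}=t_{i+1}t_{i+2}\cdots t_n$ for $1\leq i\leq n$, so that $T_{n,n}$ is the identity. Since $T_{i,n}(n)=i$, these elements represent the left cosets of $S_{n-1}$ in $S_n$.

\begin{defa}[column transform]
Let $\mu\vdash n-1$. The {\em column transform} of $v_1,\ldots,v_n\in V^\mu$ is the list of vectors
\[
F_{\lambda\mu}(v_1,\ldots,v_n)=\sum_{i=1}^n\rho^\lambda(T_{i,n})\,v_i\;\in V^\lambda,
\]
one for each $\lambda$ with $\mu\nearrow\lambda$. Here $v_i$ is viewed in $V^\lambda$ through the inclusion.
\end{defa}

\begin{lem}
\label{recursion}
Let $\lambda\vdash n\geq2$, $\mu\nearrow\lambda$, and $\alpha\nearrow\lambda$. There are scalars $a_\nu$, which are entries of $\rho^\lambda(t_n)$ and depend only on $\lambda,\mu,\alpha,\nu$, such that
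\begin{equation}
\label{key}
\big[F_{\lambda\mu}(v_1,\ldots,v_n)\big]_\alpha
=\delta_{\alpha\mu}v_n+\sum_{\nu\nearrow\mu,\ \nu\nearrow\alpha}a_\nu\,F_{\alpha\nu}\big([v_1]_\nu,\ldots,[v_{n-1}]_\nu\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\nu\nearrow\mu$. Since $t_n$ commutes with $S_{n-2}$, the composite
\[
V^\nu\subseteq V^\mu\subseteq V^\lambda\xrightarrow{\ \rho^\lambda(t_n)\ }V^\lambda\xrightarrow{\ [\,\cdot\,]_\alpha\ }V^\alpha
\]
is $S_{n-2}$-linear. By Lemma \ref{Schur} it is a scalar $a_\nu$ times the inclusion if $\nu\nearrow\alpha$, and zero otherwise. For $i<n$ we have $T_{i,n}=T_{i,n-1}t_n$ with $T_{i,n-1}\in S_{n-1}$, so
\[
\big[\rho^\lambda(T_{i,n})v_i\big]_\alpha
=\rho^\alpha(T_{i,n-1})\big[\rho^\lambda(t_n)v_i\big]_\alpha
=\sum_{\nu\nearrow\mu,\ \nu\nearrow\alpha}a_\nu\,\rho^\alpha(T_{i,n-1})[v_i]_\nu .
\]
Sum over $i<n$, and add the term $i=n$, which is $\delta_{\alpha\mu}v_n$.
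\end{proof}

Thus a single column transform for each $\nu\nearrow\mu$ supplies the vectors on the right of (\ref{key}) for all $\lambda$ and $\alpha$ at once.

\begin{lem}
\label{count}
A column transform for $\mu\vdash n-1$ takes at most $\frac32n(n-1)d_\mu$ operations.
\end{lem}

\begin{proof}
For $n=1$ the output is $v_1$, so let $n\geq2$. By induction and (\ref{dims}), the column transforms for all $\nu\nearrow\mu$ together cost at most $\frac32(n-1)(n-2)d_\mu$.

It remains to evaluate (\ref{key}), where each term of the sum costs $d_\alpha$ operations. Suppose that $\mu$ has $r$ corners. Then it has $r$ distinct nonzero row lengths, so $r(r+1)/2\leq n-1$, and there are $r+1$ choices of $\lambda$. If $\alpha=\mu$, the sum has $r$ terms. If $\alpha\neq\mu$, it has at most one, because $\nu$ must be $\alpha\cap\mu$. By (\ref{dims}), the cost is at most
\[
\sum_{\lambda:\,\mu\nearrow\lambda}\big(d_\lambda+(r-1)d_\mu\big)=(n-1+r^2)\,d_\mu\leq3(n-1)\,d_\mu .
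\]
Finally, $\frac32(n-1)(n-2)+3(n-1)=\frac32n(n-1)$.
\end{proof}

\subsection{The full transform}

Let $\tau_n$ be the least number of operations that compute $\rho^\lambda(f)$, for all $\lambda\vdash n$, from the coefficients of an arbitrary $f\in\C S_n$.

\begin{thm}[Maslen's bound]
\label{Sn}
$\tau_n\leq\frac34n(n-1)\,n!$.
\end{thm}

\begin{proof}
Clearly $\tau_0=0$. For $n\geq1$, sorting the coefficients of $f$ by cosets gives $f=\sum_iT_{i,n}f_i$ with $f_i\in\C S_{n-1}$. Then
\[
\rho^\lambda(f)=\sum_{i=1}^n\rho^\lambda(T_{i,n})\bigoplus_{\mu\nearrow\lambda}\rho^\mu(f_i).
\]
Among the columns of this matrix that belong to $\mu$, the $j$th is $F_{\lambda\mu}(v_1,\ldots,v_n)$, where $v_i$ is the $j$th column of $\rho^\mu(f_i)$. These $v_i$ do not depend on $\lambda$. So after $n$ Fourier transforms on $S_{n-1}$, we need only $d_\mu$ column transforms for each $\mu\vdash n-1$. By Lemma \ref{count},
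\[
\tau_n\leq n\tau_{n-1}+\tfrac32n(n-1)\sum_{\mu\vdash n-1}d_\mu^2=n\tau_{n-1}+\tfrac32(n-1)\,n!.
\]
Hence $\tau_n/n!\leq\frac32\sum_{k=1}^n(k-1)=\frac34n(n-1)$.
\end{proof}

\section{An algorithm for the FFT on $R_n$}
\label{RnFFT}

By (\ref{size}) we have $n\leq\log_2|R_n|$, so it suffices to prove the explicit inequalities in Theorems \ref{main1} and \ref{main2}.

\subsection{From the $\{\gr s\}$ basis to a Fourier basis}

Given $f=\sum_sg(s)\gr s$, we run one FFT on $S_k$ for every $k$ and every pair $(A,B)$ of $k$-subsets. By (\ref{block}), this produces every block of every $\bar\rho^\lambda(f)$.

\begin{proof}[Proof of Theorem \ref{main1}]
By Theorem \ref{Sn} and (\ref{size}), the cost is
\[
\sum_{k=0}^n\binom nk^2\tau_k\leq\tfrac34n(n-1)\sum_{k=0}^n\binom nk^2k!=\tfrac34n(n-1)|R_n|.\qedhere
\]
\end{proof}

\subsection{From the $\{s\}$ basis to a Fourier basis}

Given $f=\sum_sf(s)s$, equation (\ref{groupoid}) yields $f=\sum_ug(u)\gr u$ with $g(u)=\sum_{s\geq u}f(s)$. Following Yates, we form these sums one point of the domain at a time.

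\begin{proof}[Proof of Theorem \ref{main2}]
Let $g_j(u)$ be the sum of $f(s)$ over all $s\geq u$ with $\dom(s)\setminus\dom(u)\subseteq\{1,\ldots,j\}$. Then $g_0(u)=f(u)$ and $g_n(u)=g(u)$. If $j\in\dom(u)$, then $g_j(u)=g_{j-1}(u)$. Otherwise, sorting the terms according to whether and how $s$ is defined at $j$ gives
\[
g_j(u)=g_{j-1}(u)+\sum_{u'}g_{j-1}(u'),
\]
where $u'$ runs over the extensions of $u$ in $R_n$ with domain $\dom(u)\cup\{j\}$. For fixed $j$, each $u'$ determines $u$, so passing from $g_{j-1}$ to $g_j$ takes at most $|R_n|$ additions. We thus obtain $g$ in at most $n|R_n|$ operations, and Theorem \ref{main1} applies.
\end{proof}

\section{A faster variant}
\label{Faster}

The proof of the main results is complete. We add one consequence of the fact that (\ref{key}) involves additions only when $\alpha=\mu$. In this section the precomputed constants may be arbitrary complex numbers, and we quote two further results.
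\begin{itemize}
\item In Young's orthogonal form, the diagonal entries of $\rho^\lambda(t_n)$ on $V^\nu\subseteq V^\mu\subseteq V^\lambda$ equal $1/(x_\lambda-y_\nu)$. Here $x_\lambda$ and $y_\nu$ are the contents (column minus row) of the boxes $\lambda\setminus\mu$ and $\mu\setminus\nu$ \cite[Section 3.4]{JK}.
\item For fixed, pairwise distinct $x_1,\ldots,x_m,y_1,\ldots,y_m$, the Cauchy matrix $\big(1/(x_i-y_j)\big)$ can be applied to a vector in $O(m\log^2m)$ operations \cite{Gerasoulis}.
\end{itemize}
We also avoid performing isolated scalar multiplications. Clausen and H\"uhne \cite{CH} used a saving of this kind for $S_{n-k}$-invariant functions.

\begin{thm}
In Young's orthogonal form, $\tau_n=O(n!\,n^{3/2}\log^2n)$. Consequently, $\mathcal C^{\gr s}(R_n)$ and $\mathcal C^s(R_n)$ are both $O(|R_n|\,n^{3/2}\log^2n)$.
\end{thm}

\begin{proof}
At first, do not charge for the scalings $y\mapsto ay$. Then (\ref{key}) is free for $\alpha\neq\mu$. For $\alpha=\mu$ we have $a_\nu=1/(x_\lambda-y_\nu)$, and the $2r+1$ boxes that can be added to or removed from $\mu$ have distinct contents. So in each of the $d_\mu$ coordinates we apply an $(r+1)\times r$ Cauchy matrix (made square by a dummy zero input) and perform $r+1$ additions. As $r^2\leq2n$, the cost $3(n-1)d_\mu$ in the proof of Lemma \ref{count} is replaced by $K_nd_\mu$, where $K_n=c\sqrt n\log^2n$ for an absolute constant $c$. A column transform therefore costs at most $nK_nd_\mu$. The proof of Theorem \ref{Sn} now gives a total of at most $nK_n\,n!$.

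To remove the scalings, hold each intermediate value in the form $bx$, where only $x$ is computed and $b\neq0$ is a constant independent of the input. A scaling either changes $b$ alone or gives zero, and $bx+a(b'y)=b\big(x+(ab'/b)y\big)$ still takes one operation. At the end, $n!$ multiplications restore the outputs. This proves the bound on $\tau_n$. By Section \ref{RnFFT}, both complexities for $R_n$ are at most $n|R_n|+\sum_k\binom nk^2\tau_k$.
\end{proof}

\begin{center}
{\bf Concluding remarks}
\end{center}

The change of basis in $\C R_n$ costs at most $n$ operations per input value, so the bounds above are governed by the symmetric groups. Within those, the dominant cost is that of the Cauchy matrices attached to the corners of a partition. We do not know whether $O(|R_n|\log|R_n|)$ operations suffice. All our counts assume exact arithmetic, and we make no claim about the numerical stability of the variant in Section \ref{Faster}.

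\end{document}
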